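# Uniqueness and Conflict via Rollback in Reversible Transition Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aubert, Cecilia, Phillips and Ulidowski prove two general theorems on pre-reversible labelled transition systems with independence. The first says that the transitions alone determine the events and the true-concurrency relations. The second says that, under two further axioms, events are in conflict exactly when they have causes in initial conflict. We give short proofs of both, directly from the axioms. Uniqueness follows from a description of coinitial independence that mentions only labels and squares. For conflict, we perform an event and then undo every differently labelled step that can be undone. The process reached depends only on the event, and its past consists of the event and its causes. Comparing two such pasts proves the theorem without reordering any computation. One implication then needs neither further axiom, and we show that the other needs both.

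## 1 Introduction

### Background: Recovering True Concurrency from Independence

In causal-consistent reversibility [6], a step may be undone once its consequences have been. Lanese, Phillips and Ulidowski [7] derive much of this theory from four axioms on a transition system with an independence relation. Systems satisfying these axioms are called *pre-reversible*.

Independence is a local notion, whereas causality and conflict quantify over all computations. Aubert, Cecilia, Phillips and Ulidowski [1], extending [2], relate the two levels through the following theorems, whose terms are recalled in Section 2.1.

- **Uniqueness** [1, Theorem 2.25]. All independence relations that make a given system pre-reversible yield the same events, core independence, causality and conflict.
- **Conflict** [1, Theorem 3.29]. In a pre-reversible system satisfying **CIRE** and **ED**, connected forward events $e_1,e_2$ are in conflict iff some $f_1\le e_1$ and $f_2\le e_2$ are in initial conflict.

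Their proof of uniqueness imports two results of [7], non-degeneracy of squares and independence of diamonds. Their proof of the conflict theorem, the only one we know of, is more involved. It imports the parabolic lemma, the absence of repeated events and polychotomy, and adds lemmas on swapping transitions and on paths with equal events. It then reorders two computations in two stages, selects a closest pair of transitions that are not core independent, and builds a grid of squares up to that pair.

### An Example to Fix Ideas

Consider the CCS process $(a.c+b)\mid d$, and name each state by the set of actions performed. From $\{a,c,d\}$, undo as much as possible without undoing $c$. We can undo $d$ but not $a$, so we stop at $\{a,c\}$, which lists $c$ and its one cause. Doing the same for $b$ from $\{b,d\}$ leads to $\{b\}$.

Now try to merge the paths $\emptyset\to\{a\}\to\{a,c\}$ and $\emptyset\to\{b\}$, one square at a time. The attempt fails at the pair $a,b$. This is the initial conflict behind the conflict of $c$ with $b$. Since the two paths contain nothing irrelevant, any point of failure would have been a witness of the required kind.

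### Contributions Overview: One Process for Each Event

We prove both theorems in full (Theorems 2.6 and 3.6), assuming no earlier result. The main step is Proposition 3.3: the procedure of the example assigns to each event $e$ a least process $P_e$ in which $e$ has occurred. This replaces the reordering of computations, and the facts we need about repeated events and polychotomy follow from it in a few lines.

Several ideas come from earlier work.

- Representing an event by the least configuration containing it goes back to Nielsen, Plotkin and Winskel [9]. For related representations of transition systems and graphs by event structures, see [3, 10, 11]. Inside a prime event structure the analogue of the conflict theorem is easy (see [5, Section 2.1]). A pre-reversible system need not come from such a structure, and we use no representation theorem.
- Paths that avoid one label appear in the label-based definition of events [1, Definition 2.26]. We take normal forms along such paths.
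- Lemma 2.5 merges arguments close to those for backward label determinism and independence of diamonds [7, Propositions 4.6 and 4.10].
- Lemmas 3.1 and 3.5 use standard rewriting arguments: Newman's lemma [8] and Hindley–Rosen tiling (see [4]). A grid also ends the proof in [1], and our proof that global conflict implies conflict follows the outline given there.

### Organisation of the Paper

Section 2 recalls the definitions and proves uniqueness. Section 3 constructs $P_e$ and proves the conflict theorem. Section 4 collects further consequences, on which neither theorem depends.

## 2 The Axioms and Uniqueness

Section 2.1 fixes the setting, which is that of [1, 7]. Section 2.2 describes coinitial independence and events in terms of the transitions alone.

### 2.1 The Axiomatic Setting

**Definition 2.1 (LTSI).** A *combined LTS* has a set of processes, a set $\mathsf{Lab}$ of labels, and a set of *forward transitions*, which are triples $P\xrightarrow{a}Q$ with $a\in\mathsf{Lab}$. Each forward transition $t:P\xrightarrow{a}Q$ has a *backward* inverse $\underline t:Q\xrightarrow{\underline a}P$. Both have *underlying label* $a$, and inverting twice is the identity. We let $\alpha,\beta$ range over forward and backward labels.

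An *LTSI* is a combined LTS with an irreflexive symmetric relation $\iota$ on transitions, called *independence*.

We write $\mathsf{src}(t)$ and $\mathsf{tgt}(t)$ for source and target. Transitions with the same source are *coinitial*. A *path* is a finite, possibly empty, sequence of consecutive transitions. It is *rooted* if its source has no backward transition. Processes joined by a path are *connected*. We write $X\to^*Y$ if some path from $X$ to $Y$ is forward-only.

A *square* is a tuple $(t,u,u',t')$ of transitions

$$t:P\xrightarrow{\alpha}Q,\qquad u:P\xrightarrow{\beta}R,\qquad u':Q\xrightarrow{\beta}S,\qquad t':R\xrightarrow{\alpha}S,$$

where the four processes need not be distinct. Its *corners* are, in order, the coinitial pairs

$$(t,u),\qquad (u',\underline t),\qquad (\underline{t'},\underline{u'}),\qquad (\underline u,t').$$

Its *rotation* $(u',\underline t,\underline{t'},u)$ is a square with the same corners, shifted cyclically by one place.

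**Definition 2.2 (Pre-reversibility).** An LTSI is *pre-reversible* if it satisfies the following axioms.

- **SP**: every independent coinitial pair is the first corner of a square.
- **BTI**: distinct coinitial backward transitions are independent.
- **WF**: there is no infinite sequence of consecutive backward transitions.
- **PCI**: if the first corner of a square is independent, so is the second.

**Definition 2.3 (Events).** Let $\sim$ be the least equivalence such that $t\sim t'$ for every square, named as above, that has four independent corners and satisfies this side condition: $Q\ne R$ if $\alpha,\beta$ have the same direction, and $P\neq S$ otherwise. The classes $[t]$ are the *events*.

The transitions of an event share a label, so each event is forward or backward. Two events are *connected* if they contain transitions with connected sources. For a path $r$, let $\sharp(r,e)$ be the number of steps of $r$ in $e$, minus the number whose inverse is in $e$.

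**Definition 2.4 (Relations on events).** Events $e_1,e_2$ are *core independent*, written $e_1\mathrel{\mathsf{ci}}e_2$, if some coinitial pair in $e_1\times e_2$ is independent. They are *concurrent* if, in addition, all such pairs are. For forward events we define:

- *causality*: $e_1\le e_2$ if $\sharp(r,e_2)>0$ implies $\sharp(r,e_1)>0$ for every rooted path $r$;
- *conflict*: $e_1\mathrel{\#}e_2$ if no rooted path $r$ has both $\sharp(r,e_1)>0$ and $\sharp(r,e_2)>0$;
- *initial conflict*: $e_1\mathrel{\#_i}e_2$ if some $t_1\in e_1$ and $t_2\in e_2$ are coinitial, distinct and not independent;
- *global conflict*: $e_1\mathrel{\#_g}e_2$ if $f_1\mathrel{\#_i}f_2$ for some $f_1\le e_1$ and $f_2\le e_2$.

Two further axioms are assumed only where stated.

- **CIRE**: if $t,u$ are coinitial and $[t]\mathrel{\mathsf{ci}}[u]$, then $t\mathrel\iota u$.
- **ED**: coinitial forward transitions in the same event have the same target, and hence are equal.

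### 2.2 Proper Squares and Uniqueness

From now on, every LTSI is pre-reversible. Call a square *proper* if $\alpha$ and $\beta$ have different underlying labels. This notion does not involve $\iota$.

**Lemma 2.5 (Independence from squares).** *Two coinitial transitions are independent iff they form a corner of a proper square.*

*Proof.* ($\Leftarrow$) The corners carry the label pairs $(\alpha,\beta)$, $(\beta,\underline\alpha)$, $(\underline\alpha,\underline\beta)$ and $(\underline\beta,\alpha)$. So one corner consists of two backward transitions. They are distinct because the square is proper, and hence independent by **BTI**. Applying **PCI** to successive rotations makes every corner independent.

($\Rightarrow$) Let $t\mathrel\iota u$ be coinitial, with labels $\alpha,\beta$. If $\beta=\underline\alpha$, then $(t,u,\underline t,\underline u)$ is a square, and **PCI** gives $\underline t\mathrel\iota\underline t$, against irreflexivity. Thus no independent coinitial pair has mutually inverse labels.

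Now **SP** gives a square $(t,u,u',t')$. Its second corner is independent by **PCI** and has labels $(\beta,\underline\alpha)$, so $\beta\ne\alpha$ as well. The square is therefore proper. ∎

**Theorem 2.6 (Uniqueness).** *Two pre-reversible LTSIs with the same combined LTS have the same coinitial independence, events, core independence, concurrency, causality and conflict.*

*Proof.* Lemma 2.5 expresses independence of coinitial pairs in terms of the combined LTS. Definitions 2.3 and 2.4 consult $\iota$ only on coinitial pairs. ∎

We have not yet used **WF**. With it, the side condition in the definition of events becomes redundant.

**Lemma 2.7 (Events from squares).** *The equivalence $\sim$ is generated by the pairs $(t,t')$ for which $(t,u,u',t')$ is a proper square.*

*Proof.* By Lemma 2.5, a square has four independent corners iff it is proper. The side condition says that the two transitions of its all-backward corner have different targets.

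Suppose that two backward transitions with different labels both lead from $X$ to $Y$. Then **BTI** and **SP** give two backward transitions with these labels from $Y$ to a common target. This can be repeated forever, contradicting **WF**. So every proper square satisfies the side condition. ∎

In a proper square we also have $u\sim u'$, by exchanging the roles of $t$ and $u$, and $\underline t\sim\underline{t'}$, by rotating twice. In particular, inversion respects $\sim$. We use these facts without further mention.

## 3 Capturing Causality and Conflict by Rollback

Section 3.1 shows that undoing steps gives the same outcome in any order. Section 3.2 uses this to isolate the causes of an event. Section 3.3 compares the causes of two events.

### 3.1 Rollbacks

Let $A\subseteq\mathsf{Lab}$. An *$A$-rollback* of a process $X$ is a backward-only path from $X$ that uses only underlying labels in $A$ and cannot be extended by another such step. One exists by **WF**.

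**Lemma 3.1 (Rollback).** *All $A$-rollbacks of $X$ have the same target, written $N_A(X)$, and the same multiset of events.*

*Proof.* Say that two paths *agree* if they have the same target and the same multiset of events. We use induction along backward transitions, which **WF** permits. If $X$ has no backward transition with underlying label in $A$, its only $A$-rollback is empty.

Otherwise, take two $A$-rollbacks $tr$ and $us$. If $t=u$, then $r$ and $s$ agree by induction. If $t\neq u$, then **BTI** and Lemma 2.5 give a proper square $(t,u,u',t')$. Let $q$ be an $A$-rollback of the common target of $u'$ and $t'$. By induction, $r$ agrees with $u'q$, and $s$ agrees with $t'q$. Since $t\sim t'$ and $u\sim u'$, the paths $tr$ and $us$ agree. ∎

Let $t:X\to Y$ be a forward transition with label in $A$. Prefixing $\underline t$ to an $A$-rollback of $X$ gives one of $Y$, so $N_A(X)=N_A(Y)$. Hence

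$$N_A\text{ is constant along every path whose underlying labels lie in }A. \tag{1}$$

First take $A=\mathsf{Lab}$. The inverses of the rollbacks of $X$ are then exactly the rooted forward-only paths to $X$. We call their common source $N_{\mathsf{Lab}}(X)$ the *root* of $X$, and write $\mathsf{ev}(X)$ for their common multiset of events. Connected processes have the same root by (1), and

$$\mathsf{ev}(Y)=\mathsf{ev}(X)+\{[t]\}\quad\text{for every forward }t:X\to Y. \tag{2}$$

Applying (2) at each step of any rooted path $r$ to $X$ shows that $\sharp(r,e)$ is the multiplicity of the forward event $e$ in $\mathsf{ev}(X)$. The definitions of causality and conflict therefore read as follows, and we use them in this form:

- $f\le e$ iff every $\mathsf{ev}(X)$ that contains $e$ also contains $f$;
- $e\mathrel\#f$ iff no $\mathsf{ev}(X)$ contains both $e$ and $f$.

### 3.2 Causality

We now apply Lemma 3.1 with one label withheld.

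**Definition 3.2 (Process of an event).** For a forward event $e$ with label $a$, and any $t\in e$, let

$$P_e=N_{\mathsf{Lab}\setminus\{a\}}(\mathsf{tgt}(t)).$$

The choice of $t$ does not matter, by (1) and Lemma 2.7. Indeed, in a proper square $(t,u,u',t')$ the targets of $t$ and $t'$ are joined by $u'$, whose underlying label is not $a$.

**Proposition 3.3 (Least process).** *Let $e,f$ be forward events.*

- *(a) $e\in\mathsf{ev}(X)$ iff $P_e\to^*X$.*
- *(b) $f\le e$ iff $f\in\mathsf{ev}(P_e)$.*
- *(c) If $t\in e$, then $e\notin\mathsf{ev}(\mathsf{src}(t))$. In particular, every $\mathsf{ev}(X)$ is a set.*
- *(d) If $e\neq f$ and some $t\in e$, $u\in f$ are coinitial, then $e$ and $f$ are incomparable under $\le$.*

*Proof.* For each $t\in e$ there is a forward-only path from $P_e$ to $\mathsf{tgt}(t)$ that avoids the label of $e$. By (2), $e$ has the same multiplicity in $\mathsf{ev}(P_e)$ as in $\mathsf{ev}(\mathsf{tgt}(t))$. In particular, $e\in\mathsf{ev}(P_e)$.

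(a) If $P_e\to^*X$, then $e\in\mathsf{ev}(X)$ by (2). If $e\in\mathsf{ev}(X)$, then a forward-only path to $X$ contains some $t\in e$, so $P_e\to^*\mathsf{tgt}(t)\to^*X$.

(b) The multiset $\mathsf{ev}(P_e)$ contains $e$. By (a) and (2), it is included in every $\mathsf{ev}(X)$ that contains $e$.

(c) The multiplicity of $e$ at $\mathsf{src}(t)$ is one less than at $P_e$. So $P_e\to^*\mathsf{src}(t)$ is impossible, and (a) applies.

(d) By (c) and (2), $\mathsf{ev}(\mathsf{tgt}(t))$ contains $e$ but not $f$. So $f\not\le e$, and symmetrically $e\not\le f$. ∎

The next lemma is the part of polychotomy [7, Proposition 4.29] that we need.

**Lemma 3.4 (Unrelated events).** *If forward events $e_1,e_2$ are incomparable under $\le$ and not in conflict, then $e_1\mathrel{\mathsf{ci}}e_2$.*

*Proof.* Choose $Z$ with $e_1,e_2\in\mathsf{ev}(Z)$ and $|\mathsf{ev}(Z)|$ least. By Proposition 3.3(a), there is a forward-only path from $P_{e_1}$ to $Z$. It is non-empty, since $e_2\notin\mathsf{ev}(P_{e_1})$ by (b). Let $u_2$ be its last transition. Then $\mathsf{ev}(\mathsf{src}(u_2))$ contains $e_1$, so by minimality it omits $e_2$. Hence $u_2\in e_2$.

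Symmetrically, some $u_1\in e_1$ has target $Z$. As $e_1\ne e_2$, we have $u_1\neq u_2$. By **BTI** and Lemma 2.5, $(\underline{u_1},\underline{u_2})$ is a corner of a proper square. The opposite corner is an independent coinitial pair in $e_1\times e_2$. ∎

### 3.3 Conflict

It remains to see that two pasts can be merged unless an initial conflict prevents it.

**Lemma 3.5 (Merging).** *Let $X_1,X_2$ be connected, and suppose that no event of $\mathsf{ev}(X_1)$ is in initial conflict with an event of $\mathsf{ev}(X_2)$. Then some $Z$ satisfies $X_1\to^*Z$, $X_2\to^*Z$ and $\mathsf{ev}(Z)=\mathsf{ev}(X_1)\cup\mathsf{ev}(X_2)$.*

*Proof.* For $k=1,2$, write $Y\to_kY'$ if $Y=Y'$ or some forward transition from $Y$ to $Y'$ has its event in $\mathsf{ev}(X_k)$. Whenever $Y\to_1Y_1$ and $Y\to_2Y_2$, there is a process $W$ with $Y_1\to_2W$ and $Y_2\to_1W$:

- If $Y_1=Y$, take $W=Y_2$.
- If $Y_2=Y$ or $Y_2=Y_1$, take $W=Y_1$.
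- Otherwise the two steps are distinct coinitial transitions. They are independent by hypothesis, and Lemma 2.5 gives a proper square whose fourth process is $W$.

From their common root, $X_1$ is reached by $\to_1$-steps and $X_2$ by $\to_2$-steps. Take these paths as two sides of a rectangular grid and fill it in, cell by cell. The last vertex $Z$ satisfies $X_1\to_2^*Z$ and $X_2\to_1^*Z$. The equation for $\mathsf{ev}(Z)$ follows from (2). ∎

**Theorem 3.6 (Conflict).** *Let $e_1,e_2$ be connected forward events in a pre-reversible LTSI. If $e_1\mathrel\#e_2$, then $e_1\mathrel{\#_g}e_2$. If **CIRE** and **ED** hold, then the converse holds too.*

*Proof.* ($\Rightarrow$) Suppose that $e_1\mathrel{\#_g}e_2$ fails. The processes $P_{e_1}$ and $P_{e_2}$ are connected, and by Proposition 3.3(b) they satisfy the hypothesis of Lemma 3.5. So some $\mathsf{ev}(Z)$ contains both $e_1$ and $e_2$, and $e_1\mathrel\#e_2$ fails.

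($\Leftarrow$) Let $t_1,t_2$ be distinct coinitial forward transitions that are not independent, with $[t_1]\le e_1$ and $[t_2]\le e_2$. The events $[t_1],[t_2]$ are distinct by **ED**, and hence incomparable by Proposition 3.3(d). They are not core independent, by **CIRE**. So Lemma 3.4 gives $[t_1]\mathrel\#[t_2]$. Any $\mathsf{ev}(Z)$ containing $e_1$ and $e_2$ would contain $[t_1]$ and $[t_2]$. Therefore $e_1\mathrel\#e_2$. ∎

## 4 Further Consequences of the Construction

Both theorems are now proved. Section 4.1 uses the processes $P_e$ to recover other characterisations from [1]. Section 4.2 shows that the hypotheses of Theorem 3.6 cannot be weakened.

### 4.1 Label-Based Events and Immediate Predecessors

Write $e<f$ if $e\le f$ and $e\ne f$. Write $e\prec f$ if $e<f$ and no event lies strictly between them. We say that $e$ is *composable* with $f$ if $tu$ is a path for some $t\in e$ and $u\in f$.

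**Proposition 4.1** (cf. [1, Propositions 2.31 and 3.16, Lemma 3.12]).

- *(a) Two forward transitions labelled $a$ belong to the same event iff their targets are joined by a path that avoids the underlying label $a$.*
- *(b) The relation $\le$ is a partial order, and $<$ is the transitive closure of $\prec$.*
- *(c) Under **CIRE**, forward events satisfy $e\prec f$ iff $e$ is composable with $f$ and not core independent of it.*

*Proof.* Since $\mathsf{ev}(P_e)$ is non-empty, there is a forward transition $p_e:X\to P_e$. By (2), $P_e\to^*X$ is impossible. So $e\notin\mathsf{ev}(X)$ and $p_e\in e$. This holds for any forward transition into $P_e$, so the map $e\mapsto P_e$ is injective.

(a) The targets of two transitions of $e$ are joined by such a path through $P_e$. Conversely, such a path between the targets of $t$ and $t'$ gives $P_{[t]}=P_{[t']}$ by (1), so $t\sim t'$.

(b) Reflexivity and transitivity are immediate. If $e\le f\le e$, then $P_e\to^*P_f\to^*P_e$. So $P_e=P_f$ by **WF**, and $e=f$. By Proposition 3.3(b), each event has finitely many causes. Hence any $e<f$ are joined by a longest $<$-chain, which is a $\prec$-chain.

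(c) ($\Rightarrow$) Proposition 3.3(d) rules out $e\mathrel{\mathsf{ci}}f$. Let $Y=\mathsf{src}(p_f)$, so that $\mathsf{ev}(Y)=\{g\mid g<f\}$. Choose a forward-only path $tu_1\cdots u_n$ to $Y$ with $t\in e$ and $n$ least. It suffices to show that $n=0$.

Suppose that $n>0$, and let $g=[u_1]$. We have $g\not\le e$, since $\mathsf{ev}(\mathsf{tgt}(t))$ contains $e$ but not $g$. We have $e\not<g$, since $g<f$ and $e\prec f$. Both events lie in $\mathsf{ev}(Y)$, so $e\mathrel{\mathsf{ci}}g$ by Lemma 3.4.

The second corner of a proper square witnessing this gives $[\underline t]\mathrel{\mathsf{ci}}g$. So $\underline t\mathrel\iota u_1$ by **CIRE**. A proper square on this pair provides a transition of $e$ with target $\mathsf{tgt}(u_1)$, contradicting the choice of $n$.

($\Leftarrow$) Let $tu$ be a path with $t\in e$ and $u\in f$. The two events are not in conflict, and $f\not\le e$ because $f\notin\mathsf{ev}(\mathsf{tgt}(t))$. So $e<f$ by Lemma 3.4. If $e<g<f$, then $g\in\mathsf{ev}(\mathsf{src}(t))$ by (2). This forces $e\in\mathsf{ev}(\mathsf{src}(t))$, against Proposition 3.3(c). ∎

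### 4.2 Necessity of the Additional Axioms

Examples in [1] show that initial conflict can misbehave without **CIRE** or without **ED**. In fact it does so whenever either axiom fails.

**Proposition 4.2.** *In a pre-reversible LTSI, $\#$ and $\#_g$ coincide on connected forward events iff **CIRE** and **ED** hold.*

*Proof.* ($\Leftarrow$) This is Theorem 3.6.

($\Rightarrow$) By assumption, initial conflict implies conflict. Two distinct coinitial transitions of a forward event $e$ would share a label, so they would not be independent, by Lemma 2.5. We would get $e\mathrel{\#_i}e$ and then $e\mathrel\#e$, which is false. This proves **ED**.

For **CIRE**, let $t,u$ be coinitial with $[t]\mathrel{\mathsf{ci}}[u]$. Some proper square has a corner in $[t]\times[u]$, so $t\ne u$. Up to symmetry there are three cases.

1. *Both are backward.* Then **BTI** applies.

2. *Both are forward.* Both events have occurred at the process opposite that corner. So they are not in conflict, and hence not in initial conflict. Thus $t\mathrel\iota u$.

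3. *We have $t=\underline v$, where $v:W\to X$ and $u:X\to Y$ are forward.* Let $e=[v]$ and $f=[u]$. The all-forward corner of the square gives $e\mathrel{\mathsf{ci}}f$, and $e\not\le f$ by Proposition 3.3(d). Hence
$$\mathsf{ev}(P_f)\subseteq\mathsf{ev}(Y)\setminus\{e\}=\mathsf{ev}(W)\cup\{f\}.$$
There is no conflict within $\mathsf{ev}(Y)$, and hence no initial conflict. Lemma 3.5, applied to $W$ and $P_f$, gives a forward-only path from $W$ that adds exactly the event $f$. This path is a single transition $w\in f$. By case 2 we have $v\mathrel\iota w$, so there is a proper square $(v,w,w',v')$. Now $w'=u$ by **ED**, so the second corner of this square is $(u,t)$. Thus $t\mathrel\iota u$. ∎

## 5 Conclusion

### Scope of the Results

The uniqueness theorem of [1] reduces to one lemma on squares. The conflict theorem reduces to one induction, one minimal choice and one grid. Merging is applied to the least processes of the two events, so the only events it meets are those two and their causes. This is why no reordering is needed, and why conflict implies global conflict in every pre-reversible LTSI.

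We have treated the general theory only. The results of [1] on particular calculi, including the verification of the axioms for CCSK, are not reproved here.

### Prospects for Formalisation

The Beluga development of [1] omits the axiomatic theory, in part because events are equivalence classes. Our proofs have not been machine-checked either. However, the injection $e\mapsto P_e$ gives each forward event a canonical representative, which may allow a formalisation that avoids quotients.
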